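\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\def\AAA{\mathbb{A}}\def\BBB{\mathbb{B}}\def\KKK{\mathbb{K}}
\def\HH{\mathcal{H}}\def\JJ{\mathcal{J}}\def\EE{\mathcal{E}}\def\DD{\mathcal{D}}
\def\Cat{\mathsf{Cat}}\def\Op{\mathsf{Op}}\def\Triv{\mathsf{Triv}}
\def\Cont{\mathsf{Cont}}\def\Spl{\mathsf{Spl}}\def\Act{\mathsf{Act}}
\def\Gal{\mathsf{Gal}}\def\Desc{\mathsf{Desc}}
\def\id{\mathrm{id}}\def\op{\mathrm{op}}\def\da{\downarrow}
\DeclareMathOperator{\colim}{colim}

\title{The Galois theorem for lax idempotent $2$-monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
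\maketitle

\begin{abstract}
This paper extends the fundamental theorem of Janelidze's Galois theory to dimension two. The reflection becomes a lax idempotent $2$-monad, and kernel pairs become comma objects. We introduce \emph{Galois admissibility}. Under this hypothesis, we prove that the coverings split by an effective lax descent morphism are the continuous actions of a Galois precategory of algebras. We also prove that the hypothesis is necessary, whatever notion of action one uses. Semi-left exact reflections are Galois admissible. So are the free cocompletions of categories under any small set of shapes, although they need not be $2$-admissible. The down-set monad is simple, but it has no Galois theorem. Finally, we characterize the effective descent morphisms of the lax comma category $\Cat//X$ for every category $X$ with pullbacks, which solves a problem of Clementino, Lucatelli Nunes and Prezado.
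\end{abstract}

\tableofcontents

\section*{Introduction}

Janelidze's Galois theory \cite{Jan,BJ} starts from an admissible, that is, semi-left exact \cite{CHK}, reflection $F\dashv G$. The trivial coverings of an object $y$ are the morphisms pulled back from $Fy$, and they form the right class of a factorization system. The fundamental theorem identifies the morphisms that become trivial over an effective descent morphism $p$ with the actions of the image under $F$ of the kernel pair of $p$.

Clementino and L\'opez Franco \cite{CLF} extended the factorization system to dimension two: a \emph{simple} lax idempotent $2$-monad induces a lax orthogonal factorization system. Clementino and Lucatelli Nunes \cite{CLN} then proposed to develop the corresponding Galois theory, and introduced $2$-admissible $2$-functors as a first step. The fundamental theorem was left for later work. Its setting requires effective descent morphisms, and their characterization in the lax comma category $\Cat//X$ was posed as an open problem in \cite{CLP}.

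We prove the fundamental theorem and determine exactly when it holds. The difficulty is already visible for trivial coverings. If the monad is not idempotent, an opfibration of algebras over $Fy$ is usually not determined by its restriction to $y$, so most of these opfibrations must be discarded. Those that remain have to be described in terms of the algebra $Fy$ alone, and must be stable under base change along \emph{all} algebra morphisms. We call them \emph{continuous}. For free cocompletions they turn out to be the cocontinuous families of cocomplete categories. Our main result, Theorem \ref{galois}, is an equivalence
\[
\Spl(p)\simeq\Act(\Gal(p);\Cont)
\]
between the coverings split by $p$ and the continuous actions of the image $\Gal(p)$ under $F$ of the lax kernel of $p$. It holds if and only if the monad is Galois admissible. If the monad is not, then no other notion of action gives such a classification.

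The passage from trivial coverings to coverings is a descent argument, as in the Galois theorems for indexed categories of \cite{JSS}, \cite[Chapter 7]{BJ} and \cite[Theorem 9.8]{LN}. Those theorems take the indexed category of actions as given. Here the point is to decide when it exists and to construct it, and for this we use Kock's principle that lax idempotent structure is adjoint to the unit \cite{Kock}. Lax descent along comma objects is well known for toposes \cite{Zaw,MV}, and Galois categories with non-invertible arrows appear in exodromy \cite{BGH}. We work strictly, as in \cite{CLN}, and do not recover those results.

In Section \ref{s1} we fix our terminology. In Section \ref{s2} we define trivial coverings and identify those whose base is an algebra. In Section \ref{s3} we introduce Galois admissibility and show that it holds exactly when the trivial coverings of $y$ depend only on $Fy$ (Theorem \ref{adm}). Section \ref{s4} contains the Galois theorem. In Section \ref{s5} we solve the descent problem for $\Cat//X$ (Theorem \ref{laxcomma}), which was known for ordered sets \cite{CJ,CP}. Section \ref{s6} gives examples and counterexamples, including non-idempotent monads with non-trivial coverings.

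\section{Preliminaries}\label{s1}

Adjunctions, limits, equivalences, full faithfulness and monadicity are understood in the $\Cat$-enriched sense, as in \cite{CLN}. We write $[y,\KKK]$ for the $2$-category of functors from a category $y$ to a $2$-category $\KKK$.

\subsection{Opfibrations}
Let $\KKK$ be a $2$-category with pullbacks and comma objects. For $f:x\to y$ and $u:e\to y$, the comma object $f\da u$ has its universal $2$-cell directed from $f$ to $u$, and we regard it as an object over $e$. We write $f\da y$ for $f\da\id_y$, so that $u^*(f\da y)\cong f\da u$.

The assignment $f\mapsto f\da y$ is a $2$-monad on $\KKK/y$. Its strict algebras are the (split) \emph{opfibrations} over $y$ \cite{Str}. With their strict morphisms, they form a $2$-category $\Op_\KKK(y)$. Thus an opfibration $q:x\to y$ assigns, to each generalized element $m$ of $x$ and each $2$-cell $\theta:qm\Rightarrow b$, an element $\theta_!m$ over $b$, functorially in $\theta$. The Grothendieck construction gives $\Op_\Cat(y)\simeq[y,\Cat]$.

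\begin{defi}[Indexed $2$-category]
An \emph{indexed $2$-category} on $\KKK$ is a pseudofunctor $\HH$ from $\KKK^\op$ to the $2$-category of $2$-categories, $2$-functors and $2$-natural transformations. Only $1$-cells are reversed: a morphism $u:e\to y$ gives $u^*:\HH(y)\to\HH(e)$, and a $2$-cell $\theta:u\Rightarrow v$ gives $\theta_!:u^*\Rightarrow v^*$.
\end{defi}

Pullback and transport along $2$-cells make $\Op_\KKK$ an indexed $2$-category. In any indexed $2$-category,
\begin{equation}\label{swap}
l\dashv r\quad\text{implies}\quad r^*\dashv l^*,
\end{equation}
and the unit of the second adjunction is invertible if that of the first one is.

\subsection{Monadicity}
We use Beck's theorem in its enriched form \cite[Theorem II.2.1]{Dub}: a right adjoint $U$ is monadic if and only if it is conservative and every $U$-split pair has a coequalizer preserved by $U$.

\begin{lem}\label{compose}
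Let $U$ be monadic and let $L\dashv V$, with $VU$ defined. If the counit of $L\dashv V$ is invertible at every object in the image of $U$, then $VU$ is monadic.
\end{lem}
\begin{proof}
Since $LVU\cong U$, the right adjoint $VU$ is conservative and every $VU$-split pair is $U$-split. Such a pair has a coequalizer that $U$ sends to a split coequalizer, and $V$ preserves the latter.
\end{proof}

\emph{Henceforth, $\BBB$ is a $2$-category with pullbacks and comma objects, and $(F\dashv G,\varepsilon,\eta):\AAA\to\BBB$ is a $2$-adjunction in which $G$ is Kock--Z\"oberlein.} This means that $G$ is monadic and that $T=GF$ is lax idempotent. Then $\AAA$ has pullbacks and comma objects, and $G$ preserves them. By \cite[Section 3]{CLN}, there are adjunctions
\begin{equation}\label{kz}
F\eta_y\dashv\varepsilon_{Fy}\ \text{ with identity unit},\qquad
G\varepsilon_a\dashv\eta_{Ga}\ \text{ with identity counit}.
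\end{equation}

\section{Trivial coverings}\label{s2}

For $a\in\AAA$, let $U_a:\Op_\AAA(a)\to\BBB/Ga$ apply $G$ and forget the opfibration structure. For $y\in\BBB$, put
\[
V_y=\eta_y^*\,U_{Fy}:\Op_\AAA(Fy)\to\BBB/y.
\]
The universal properties of free opfibrations, free algebras and pullbacks show that $V_y$ has the left adjoint $L_y(f)=Ff\da Fy$. The induced $2$-monad on $\BBB/y$ is
\[
R_y(f)=Tf\da\eta_y.
\]
It is the monad of the lifted adjunction of \cite[Section 6]{CLN}, which is the restriction of $L_y\dashv V_y$ to free opfibrations.

\begin{defi}[Trivial covering]
A \emph{trivial covering} of $y$ is a strict $R_y$-algebra. We denote their $2$-category by $\Triv(y)$, and the comparison $2$-functor by
\[
\Phi_y:\Op_\AAA(Fy)\to\Triv(y).
\]
\end{defi}

If $T$ is simple, the trivial coverings are the right class of its lax orthogonal factorization system \cite{CLF}. Our proofs do not need simplicity.

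For $u:e\to y$, we have $u^*V_y\cong V_e(Fu)^*$. The mate of this isomorphism gives a morphism of monads $R_eu^*\Rightarrow u^*R_y$. Hence $u^*$ lifts to $\Triv(y)\to\Triv(e)$, pseudofunctorially in $u$, and
\begin{equation}\label{nat}
u^*\Phi_y\cong\Phi_e(Fu)^*.
\end{equation}
Since $G$ preserves opfibrations, $V_y$ factors through $\Op_\BBB(y)$. We get a forgetful $2$-functor $\Triv(y)\to\Op_\BBB(y)$, which commutes with base change.

\begin{lem}\label{indexed}
$\Triv$ is an indexed $2$-category on $\BBB$, with $2$-cells acting as they do on the underlying opfibrations.
\end{lem}
\begin{proof}
Given $\theta:u\Rightarrow v:e\to y$ and $x\in\Triv(y)$, we must show that $\theta_!:u^*x\to v^*x$ is a morphism of $R_e$-algebras. If $x=\Phi_yW$, it is the image under $\Phi_e$ of $(F\theta)_!$, because $\eta$ is $2$-natural. In general, the structure map $r:\Phi_yL_yx\to x$ is a morphism of $\Triv(y)$ and a split epimorphism of $\BBB/y$. Since $\theta_!$ is natural with respect to $r$, the required equation holds after composition with the split epimorphism $R_e(u^*r)$. Hence it holds.
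\end{proof}

\begin{prop}[Trivial coverings of an algebra]\label{algebra}
For every $a\in\AAA$, the $2$-functor
\[
\Psi_a=\Phi_{Ga}\,\varepsilon_a^*:\Op_\AAA(a)\to\Triv(Ga)
\]
is an equivalence. It is pseudonatural in $a$, and $\eta_y^*\Psi_{Fy}\cong\Phi_y$.
\end{prop}
\begin{proof}
The $2$-functor $U_a$ is conservative, and has the left adjoint $g\mapsto(\varepsilon_a\cdot Fg)\da a$. The $2$-functor $\AAA/a\to\BBB/Ga$ creates the coequalizers of pairs with split images, because $G$ does. The monad $-\da a$ preserves these coequalizers, because $G$ commutes with it. They therefore lift to $\Op_\AAA(a)$, and $U_a$ is monadic.

By a triangle identity, $V_{Ga}\varepsilon_a^*\cong U_a$. This gives a morphism from $R_{Ga}$ to the monad of $U_a$, whose component at $g$ is the morphism
\[
Tg\da\eta_{Ga}\longrightarrow(G\varepsilon_a\cdot Tg)\da Ga
\]
that whiskers the universal $2$-cell with $G\varepsilon_a$. It is invertible by the second adjunction of \eqref{kz}. The two monads are thus isomorphic, and $\Psi_a$ is identified with the comparison $2$-functor of $U_a$. The remaining claims follow from \eqref{nat}, the naturality of $\varepsilon$ and the equation $\varepsilon_{Fy}\cdot F\eta_y=\id$.
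\end{proof}

\section{Galois admissibility}\label{s3}

\begin{defi}[Galois admissibility]\label{defadm}
We say that $G$, or $T$, is \emph{Galois admissible} if the following two conditions hold.
\begin{enumerate}[a)]
\item Each $\Phi_y$ has a fully faithful left adjoint $\Lambda_y$.
\item For each $u:e\to y$, the $2$-functor $(Fu)^*$ sends the essential image of $\Lambda_y$ into that of $\Lambda_e$.
\end{enumerate}
\end{defi}

\begin{defi}[Continuous opfibration]
An object $W$ of $\Op_\AAA(Fy)$ is \emph{generated over $y$} if
\[
\Phi_y:\Op_\AAA(Fy)(W,W')\to\Triv(y)(\Phi_yW,\Phi_yW')
\]
is invertible for every $W'$. An object $W$ of $\Op_\AAA(a)$ is \emph{continuous} if $h^*W$ is generated over $y$ for every $y\in\BBB$ and every morphism $h:Fy\to a$ of $\AAA$. We denote by $\Cont(a)$ the full sub-$2$-category of continuous opfibrations.
\end{defi}

Continuity is stable under base change by definition, so $\Cont$ is an indexed $2$-category on $\AAA$. When $\Lambda_y$ exists and is fully faithful, its essential image consists of the opfibrations generated over $y$. Continuity looks much stronger than this, since Definition \ref{defadm} only mentions the morphisms $Fu$, and not arbitrary morphisms between free algebras. Lax idempotency closes the gap.

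\begin{theo}[Galois admissibility]\label{adm}
The following statements are equivalent.
\begin{enumerate}[i)]
\item $G$ is Galois admissible;
\item each $\Phi_y$ restricts to an equivalence $\Cont(Fy)\simeq\Triv(y)$;
\item there are an indexed $2$-category $\HH$ on $\AAA$ and equivalences $\HH(Fy)\simeq\Triv(y)$, pseudonatural with respect to the morphisms of $\BBB$.
\end{enumerate}
\end{theo}
\begin{proof}
Assume i). Continuous opfibrations over $Fy$ are generated over $y$, so $\Phi_y$ is fully faithful on $\Cont(Fy)$. Since $\Phi_y\Lambda_y\cong\id$, it suffices to prove that every $\Lambda_yx$ is continuous. By \eqref{nat} and Proposition \ref{algebra},
\[
\Phi_y\,(F\eta_y)^*\cong\eta_y^*\,\Phi_{Ty}\cong\Phi_y\,\Psi_{Fy}^{-1}\,\Phi_{Ty}.
\]
By \eqref{swap} and \eqref{kz}, we have $\varepsilon_{Fy}^*\dashv(F\eta_y)^*$. Taking left adjoints of the two ends, we get
\[
\varepsilon_{Fy}^*\,\Lambda_y\cong\Lambda_{Ty}\,\Psi_{Fy}\,\Lambda_y.
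\]
So $\varepsilon_{Fy}^*\Lambda_yx$ is generated over $Ty$. Every morphism $h:Fe\to Fy$ has the form $\varepsilon_{Fy}\cdot Fv$ for some $v:e\to Ty$. Hence $h^*\Lambda_yx\cong(Fv)^*\varepsilon_{Fy}^*\Lambda_yx$ is generated over $e$, by condition b). This proves ii).

Statement ii) implies iii), with $\HH=\Cont$.

Assume iii). Applying $\HH$ to the first adjunction of \eqref{kz}, we find that
\[
(F\eta_y)^*:\HH(FTy)\to\HH(Fy)
\]
has the fully faithful left adjoint $\varepsilon_{Fy}^*$. Therefore $\eta_y^*:\Triv(Ty)\to\Triv(y)$ has a fully faithful left adjoint $E_y$. For $u:e\to y$, the equation $\varepsilon_{Fy}\cdot FTu=Fu\cdot\varepsilon_{Fe}$ gives $(Tu)^*E_y\cong E_eu^*$. By Proposition \ref{algebra}, the $2$-functor $\Lambda_y=\Psi_{Fy}^{-1}E_y$ is a fully faithful left adjoint of $\Phi_y$, and $(Fu)^*\Lambda_y\cong\Lambda_eu^*$. This proves i).
\end{proof}

We now compare this notion with the classical one. Let $I\dashv H:\BBB'\to\BBB$ be a $2$-adjunction with unit $\nu$, in which $H$ is fully faithful. We call it \emph{admissible for opfibrations} if
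\begin{equation}\label{star}
\text{the counit }\ I(\nu_y^*HW)\to W\ \text{ is invertible for all }y\in\BBB,\ W\in\Op_{\BBB'}(Iy).
\end{equation}
Admissibility with respect to the basic fibration \cite[Section 6]{CLN} asks the same of every object $W$ of $\BBB'/Iy$, so it implies \eqref{star}.

\begin{prop}[Composition with a reflection]\label{refl}
Assume \eqref{star}, and let $F'\dashv G':\AAA\to\BBB'$ be Kock--Z\"oberlein and Galois admissible, with trivial coverings $\Triv'$. Then $HG'$ is Kock--Z\"oberlein and Galois admissible. It has the same continuous opfibrations as $G'$, and pullback along $\nu_y$ is an equivalence $\Triv'(Iy)\simeq\Triv(y)$.

In particular, $H$ is Galois admissible, and all opfibrations of $\BBB'$ are continuous for it.
\end{prop}
\begin{proof}
The composite $HG'$ is monadic by Lemma \ref{compose}, and its monad is lax idempotent by \cite[Section 4]{CLN}. We mark with a prime the constructions made from $G'$. The $2$-functor $V_y$ factors as
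\[
\Op_\AAA(F'Iy)\xrightarrow{\ \Phi'_{Iy}\ }\Triv'(Iy)\longrightarrow\BBB'/Iy\xrightarrow{\ \nu_y^*H\ }\BBB/y.
\]
The objects of $\Triv'(Iy)$ are opfibrations. Hence, by \eqref{star} and Lemma \ref{compose}, the composite of the last two arrows is monadic. Its monad is $R_y$, since $\Phi'_{Iy}$ sends $L'_{Iy}(If)$ to the free algebra on $If$. So $\Phi_y$ is $\Phi'_{Iy}$ followed by an equivalence. Every object of $\BBB'$ is isomorphic to some $Iy$, and the claims follow.

For the last assertion, take for $G'$ the identity. Each $\Phi'$ is then an identity.
\end{proof}

\begin{rem}
Suppose that $\BBB$ is locally discrete, so that all morphisms are opfibrations, and that $F\dashv G$ is a simple reflection. Then Galois admissibility is semi-left exactness. One implication is Proposition \ref{refl}. For the other, $F\eta_y$ is invertible, so Theorem \ref{adm} iii) and Proposition \ref{algebra} make $\Phi_y$ an equivalence. As $R_y$ is idempotent, $V_y$ is fully faithful.
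\end{rem}

\section{Lax descent and the Galois theorem}\label{s4}

\subsection{Actions}
A \emph{precategory} $k$ consists of objects $k_0,k_1,k_2$ and morphisms
\[
s,t:k_1\to k_0,\qquad i:k_0\to k_1,\qquad d_0,d_1,d_2:k_2\to k_1
\]
subject to the simplicial identities. Let $\HH$ be a contravariant pseudofunctor to $2$-categories. An \emph{action} of $k$ in $\HH$ is an object $x\in\HH(k_0)$ with a morphism $\xi:s^*x\to t^*x$ such that
\[
i^*\xi=\id,\qquad d_1^*\xi=d_0^*\xi\cdot d_2^*\xi,
\]
up to the constraints of $\HH$. We do not ask $\xi$ to be invertible. The actions, with the morphisms and $2$-cells of $\HH(k_0)$ that commute with them, form a $2$-category $\Act(k;\HH)$. Pseudonaturally equivalent pseudofunctors give equivalent $2$-categories of actions.

The \emph{lax kernel} of $p:e\to y$ is the internal category $K(p)$ of $\BBB$ with object of objects $e$ and object of arrows $p\da p$. Its universal $2$-cell $\chi:ps\Rightarrow pt$ gives a $2$-functor
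\begin{equation}\label{comp}
\Op_\BBB(y)\to\Act(K(p);\Op_\BBB),\qquad x\mapsto(p^*x,\chi_!).
\end{equation}
We call $p$ an \emph{effective lax descent morphism} if \eqref{comp} is an equivalence.

\begin{lem}\label{ident}
Let $P:\BBB\to\KKK$ be a $2$-functor and $\HH$ an indexed $2$-category on $\KKK$. The forgetful $2$-functor $\Act(PK(\id_y);\HH)\to\HH(Py)$ is an equivalence. In particular, identities are effective lax descent morphisms.
\end{lem}
\begin{proof}
In $K(\id_y)$ we have $i\dashv s$ with identity unit, and $P$ preserves this adjunction. By \eqref{swap}, restriction along $Pi$ is a bijection from the morphisms $(Ps)^*x\to(Pt)^*x$ to the morphisms $x\to x$. So the only possible action on $x$ is $(P\chi)_!$. It is an action, and it is $2$-natural in $x$.
\end{proof}

The next lemma is a form of the Morita invariance of stacks \cite{BP}. For an internal category $k$ and a morphism $p:e\to k_0$, let $k|_e$ be the induced internal category, with objects $e$ and arrows $e\times_{k_0}k_1\times_{k_0}e$.

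\begin{lem}\label{morita}
If $p$ is an effective descent morphism of a category with pullbacks, restriction is an equivalence from the internal actions of $k$ to those of $k|_e$.
\end{lem}
\begin{proof}
The kernel pair of $p$ is a subcategory of $k|_e$. An action of $k|_e$ therefore includes a descent datum, so its carrier is $p^*x$ for some $x$ over $k_0$. The projection $q:(k|_e)_1\to k_1$ is a composite of two pullbacks of $p$, hence a descent morphism. The action is a morphism $q^*s^*x\to q^*t^*x$. Its associativity with arrows of the kernel pair on both sides says that it is a morphism of descent data for $q$. So it descends uniquely to $s^*x\to t^*x$. The axioms of an action, and the equivariance of a morphism, can be checked after pullback along descent morphisms.
\end{proof}

\begin{prop}\label{classical}
Forgetting the opfibration structure identifies $\Act(K(p);\Op_\BBB)$ with the $2$-category of internal actions of $K(p)$ in $\BBB$. Every effective descent morphism of the underlying category of $\BBB$ is an effective lax descent morphism.
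\end{prop}
\begin{proof}
Let $\xi$ be an internal action on $x\to e$, and write $\xi_\theta$ for the action of a generalized element $\theta:pb\Rightarrow pb'$ of $p\da p$. Given an opfibration structure on $x$, the morphism $\xi$ is one of opfibrations if and only if
\[
\xi_{\theta'}\,\phi_!=\phi'_!\,\xi_\theta\qquad\text{whenever}\qquad\theta'\cdot p\phi=p\phi'\cdot\theta.
\]
Taking identities for $\theta$ and $\phi$, this forces $\phi'_!=\xi_{p\phi'}$. Conversely, this formula defines an opfibration structure, and the displayed equation then follows from associativity. This proves the first claim.

Now $K(p)=K(\id_y)|_e$, and \eqref{comp} becomes restriction of internal actions. If $p$ is of effective descent, Lemma \ref{morita} makes it an equivalence of underlying categories. The slices of $\BBB$ have cotensors with the arrow category, and base change preserves them. So both $2$-categories of actions have these cotensors and \eqref{comp} preserves them. It is therefore an equivalence of $2$-categories.
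\end{proof}

\subsection{The Galois theorem}

\begin{defi}[Covering, Galois precategory]
Let $p:e\to y$ be a morphism of $\BBB$. A \emph{covering split by $p$} is an opfibration $x$ over $y$, together with a structure of trivial covering on the opfibration $p^*x$ for which $\chi_!:s^*p^*x\to t^*p^*x$ is a morphism of trivial coverings. Their $2$-category is the pullback
\[
\Spl(p)=\Op_\BBB(y)\times_{\Act(K(p);\Op_\BBB)}\Act(K(p);\Triv).
\]
The \emph{Galois precategory} of $p$ is the precategory $\Gal(p)=FK(p)$ of $\AAA$.
\end{defi}

By Lemma \ref{indexed}, a trivial covering is split by every $p$. Both $\Spl(p)$ and $\Gal(p)$ are functorial with respect to commutative squares, and pseudonaturality in $p$ refers to these.

\begin{theo}[Galois theorem]\label{galois}
The following statements are equivalent, where $p$ ranges over the effective lax descent morphisms of $\BBB$.
\begin{enumerate}[i)]
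\item $G$ is Galois admissible;
\item there are equivalences $\Spl(p)\simeq\Act(\Gal(p);\Cont)$, pseudonatural in $p$;
\item for some indexed $2$-category $\HH$ on $\AAA$, there are equivalences $\Spl(p)\simeq\Act(\Gal(p);\HH)$, pseudonatural in $p$.
\end{enumerate}
\end{theo}
\begin{proof}
Algebra structures can be transported along isomorphisms, so
\[
\Act(K(p);\Triv)\to\Act(K(p);\Op_\BBB)
\]
is an isofibration. The pullback of the equivalence \eqref{comp} along it is again an equivalence:
\begin{equation}\label{spl}
\Spl(p)\simeq\Act(K(p);\Triv).
\end{equation}
Assume i). By Theorem \ref{adm} and \eqref{nat}, $\Phi$ is a pseudonatural equivalence $\Cont\circ F\simeq\Triv$. Hence
\[
\Act(K(p);\Triv)\simeq\Act(K(p);\Cont\circ F)=\Act(\Gal(p);\Cont),
\]
which proves ii). Clearly ii) implies iii).

Assume iii). By Lemma \ref{ident} and \eqref{spl}, we have equivalences
\[
\Triv(y)\simeq\Act(K(\id_y);\Triv)\simeq\Spl(\id_y)\simeq\Act(FK(\id_y);\HH)\simeq\HH(Fy),
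\]
pseudonatural in $y$. Theorem \ref{adm} gives i).
\end{proof}

We call $p:e\to y$ \emph{normal} if the opfibration $t:p\da p\to e$ underlies a trivial covering.

\begin{coro}\label{idem}
Let $F\dashv G$ be a reflection that is admissible for opfibrations, and let $p$ be an effective lax descent morphism. Then
\[
\Spl(p)\simeq\Act(\Gal(p);\Op_\AAA).
\]
If $p$ is normal, $\Gal(p)$ is an internal category of $\AAA$.
\end{coro}
\begin{proof}
The equivalence follows from Proposition \ref{refl} and Theorem \ref{galois}. A trivial covering of $e$ has the form $\Phi_eW$. By \eqref{nat} and \eqref{star}, $F$ sends its pullback along any $u$ to $(Fu)^*W$. So $F$ preserves pullbacks of trivial coverings. The objects of composable pairs and triples of $K(p)$ are pullbacks of $t$, and the last claim follows.
\end{proof}

For locally discrete $2$-categories, $K(p)$ is the kernel pair of $p$, and Corollary \ref{idem} is Janelidze's theorem.

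\section{Effective descent in lax comma $2$-categories}\label{s5}

Throughout this section, $X$ is a category with pullbacks. We follow the orientation of \cite{CLP}. An object of $\Cat//X$ is a small category $B$ with a functor $\beta:B\to X$. A morphism
\[
p=(f,\gamma):(E,\alpha)\to(B,\beta)
\]
consists of a functor $f:E\to B$ and a natural transformation $\gamma:\alpha\Rightarrow\beta f$. Pullbacks are formed by taking the pullback of the underlying categories, and then pointwise pullbacks in $X$. We fix such a morphism $p$.

For $b\in B$, let $\Desc(b)$ be the category of descent data for the family of morphisms $\gamma_e:\alpha(e)\to\beta(b)$, where $f(e)=b$. An object is a family of objects $z_e\in X/\alpha(e)$ with unital and transitive transport morphisms
\[
\tau:z_e\times_{\beta(b)}\alpha(e')\to z_{e'}\quad\text{over }\alpha(e').
\]

A \emph{lift} of a chain $\mathbf b=(b_0\to\dots\to b_n)$ of $B$ is a chain $\mathbf e=(e_0\to\dots\to e_n)$ of $E$ with image $\mathbf b$. For $w\in X/\beta(b_0)$, put $w_{\mathbf e}=w\times_{\beta(b_0)}\alpha(e_0)$. For $z\in X/\beta(b_n)$, a \emph{matching family} consists of morphisms $w_{\mathbf e}\to z$ over $\beta(b_n)$, one for each lift, which agree on all the objects $w_{\mathbf e}\times_ww_{\mathbf e'}$. Restriction defines a function
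\[
\rho_{\mathbf b}:\bigl(X/\beta(b_n)\bigr)(w,z)\to\{\text{matching families}\}.
\]

\begin{theo}[Effective descent in $\Cat//X$]\label{laxcomma}
The morphism $p$ is of effective descent if and only if the following conditions hold.
\begin{enumerate}[a)]
\item For each object $b$, the functor $X/\beta(b)\to\Desc(b)$ is an equivalence.
\item For each chain $\mathbf b$ of length $1$ and all $w,z$, the function $\rho_{\mathbf b}$ is bijective.
\item For each chain $\mathbf b$ of length $2$ and all $w,z$, the function $\rho_{\mathbf b}$ is injective.
\item Each chain of length $3$ has a lift.
\end{enumerate}
\end{theo}
\begin{proof}
Condition d) says that $f$ is of effective descent in $\Cat$ \cite{JST}. We first show that it is necessary, which is also a consequence of \cite{LNP}. An object over $(B,\beta)$ is a functor $q:C\to B$ with an object of $[C,X]/\beta q$. Choosing the terminal object embeds $\Cat/B$ fully into the slice over $(B,\beta)$. It likewise embeds the descent data for $f$ into those for $p$, compatibly with the comparison functors. So the comparison functor of $f$ is fully faithful if that of $p$ is. It is essentially surjective if that of $p$ is, because the forgetful functor to $\Cat$ preserves pullbacks.

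From now on, assume d). The comparison functor of $p$ is a morphism of fibrations over the comparison functor of $f$, which is an equivalence. Hence $p$ is of effective descent if and only if, for every $q:C\to B$, the functor between fibres
\[
\kappa_C:[C,X]/\beta q\to\DD(C)
\]
is an equivalence. Here an object of $\DD(C)$ is a functor $\zeta:E\times_BC\to X$ over $\alpha$, together with descent data on the families $(\zeta(e,c))_{f(e)=q(c)}$ that are natural in the arrows of $E\times_BE\times_BC$.

Let $C$ be a single object $b$. For an arrow $\epsilon:e\to e'$ over $\id_b$, naturality with respect to $(\id_e,\epsilon)$ forces $\zeta(\epsilon)$ to be the composite
\[
\zeta(e)\longrightarrow\zeta(e)\times_{\beta(b)}\alpha(e')\xrightarrow{\ \tau\ }\zeta(e'),
\]
whose first arrow is induced by $\alpha(\epsilon)$. Conversely, by transitivity, this formula defines a functor for which $\tau$ is natural. So $\DD(C)\cong\Desc(b)$, and a) is necessary.

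From now on, assume also a). Up to isomorphism, we can write $\zeta(e,c)=\sigma(c)\times_{\beta(qc)}\alpha(e)$ for objects $\sigma(c)\in X/\beta(qc)$. For $v:c\to c'$ and a lift $\epsilon$ of $qv$, giving $\zeta(\epsilon,v)$ amounts to giving a morphism $\varphi_{v,\epsilon}:\sigma(c)_\epsilon\to\sigma(c')$ over $\beta(qc')$. The naturality of $\tau$ says that each $\varphi_v=(\varphi_{v,\epsilon})_\epsilon$ is a matching family. The functoriality of $\zeta$ says that $\varphi_{\id}=\rho(\id)$ and that
\begin{equation}\label{tri}
\varphi_{v'v,\,\epsilon'\epsilon}=\varphi_{v',\epsilon'}\cdot\langle\varphi_{v,\epsilon},\ \alpha(\epsilon)\cdot\mathrm{pr}_2\rangle
\end{equation}
for every lift $(\epsilon,\epsilon')$ of $(qv,qv')$. If $v$ or $v'$ is an identity, \eqref{tri} is automatic: restrict the matching condition along the graph of $\alpha(\epsilon)$ in the first case, and along the diagonal in the second. Thus $\DD(C)$ is equivalent to the category of such systems $(\sigma,\varphi)$, whose morphisms are the families $\sigma(c)\to\sigma'(c)$ commuting with the $\varphi_v$. In these terms, $\kappa_C$ applies $\rho$ to the values of a functor on arrows.

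Assume b) and c). By b), each $\varphi_v$ is $\rho(\sigma(v))$ for a unique $\sigma(v)$, and $\sigma$ preserves identities. By \eqref{tri} and c), it preserves composition. By the injectivity in b), a morphism of systems is a natural transformation. So $\kappa_C$ is an equivalence.

Conversely, assume that all the $\kappa_C$ are equivalences. Take $C=\{0<1\}$. A system is then a pair $w,z$ with a matching family. Essential surjectivity of $\kappa_C$ makes $\rho_{\mathbf b}$ surjective, and fullness makes it injective. This proves b).

Finally, let $\mathbf b$ have length $2$, and let $g,g':w\to z$ satisfy $\rho_{\mathbf b}(g)=\rho_{\mathbf b}(g')$. On $C=\{0<1<2\}$, put $\sigma(0)=\sigma(1)=w$ and $\sigma(2)=z$, where $\sigma(1)$ lies over $\beta(b_1)$ through $\beta(b_0)\to\beta(b_1)$. Put
\[
\varphi_{01}=\rho(\id_w),\qquad\varphi_{12}=\rho(g),\qquad\varphi_{02}=\rho(g').
\]
The only instance of \eqref{tri} that is not automatic is the equation $\rho_{\mathbf b}(g)=\rho_{\mathbf b}(g')$. So this is a system, and it comes from a functor on $C$. By b), that functor has the values $\id_w$, $g$ and $g'$ on the three arrows. Hence $g=g'$, which proves c).
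\end{proof}

The pattern of conditions, weakening with the length of the chain, is that of Le Creurer's sufficient criterion for internal categories \cite{LeC}. Note that b) and c) only test against objects over $\beta(b_n)$.

\section{Examples}\label{s6}

Proposition \ref{refl} applies to every reflection that is admissible with respect to the basic fibration, as are the examples of \cite[Section 7]{CLN}. We give here examples of other kinds.

\subsection{Free cocompletions}
Let $\JJ$ be a small set of small categories. Let $\AAA_\JJ$ be the $2$-category of small categories with chosen $\JJ$-colimits and functors preserving them strictly. By \cite{KL}, the forgetful $2$-functor $G:\AAA_\JJ\to\Cat$ is Kock--Z\"oberlein, its monad $T_\JJ$ has a rank, and $\eta_y:y\to T_\JJ y$ is the free $\JJ$-cocompletion. So $\AAA_\JJ$ is cocomplete \cite{BKP}. Moreover, $c\mapsto T_\JJ y(\eta_y-,c)$ identifies $T_\JJ y$, up to equivalence, with the closure of the representable presheaves under $\JJ$-colimits \cite[Theorem 5.35]{Kel}.

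\begin{theo}[Free cocompletions]\label{cocomp}
The $2$-monad $T_\JJ$ is Galois admissible. There are equivalences
\[
\Op_{\AAA_\JJ}(a)\simeq[a,\AAA_\JJ],\qquad\Triv(y)\simeq[y,\AAA_\JJ],
\]
compatible with base change. The continuous opfibrations correspond to the functors $a\to\AAA_\JJ$ that preserve $\JJ$-colimits.
\end{theo}
\begin{proof}
Write $\AAA=\AAA_\JJ$. Let $q:w\to a$ be the opfibration of a functor $W:a\to\Cat$. To lift it to $\AAA$ is to choose $\JJ$-colimits in $w$, strictly preserved by $q$, such that
\begin{equation}\label{c1}
(\colim_j\phi_j)_!\,\colim^w_jD_j=\colim^w_j\,(\phi_j)_!D_j
\end{equation}
for every diagram $D$ in $w$ and every natural family $\phi_j:qD_j\to c_j$. Here and below, equations between colimits include their cocones.

Given such a choice, define the colimit of a diagram $D$ in the fibre $W(c)$ by
\begin{equation}\label{c2}
\colim^cD=\nabla_!\,\colim^wD,
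\end{equation}
where $\nabla:\colim_jc\to c$ is the codiagonal. By \eqref{c1}, the transport functors preserve these colimits strictly, so $W$ lifts to $\AAA$. Applying \eqref{c1} to the colimit injections $\iota_j:qD_j\to c=\colim qD$, we also get
\begin{equation}\label{c3}
\colim^wD=\colim^c_j\,(\iota_j)_!D_j
\end{equation}
for every diagram $D$ in $w$. Conversely, for $W:a\to\AAA$, formula \eqref{c3} defines colimits in $w$ that satisfy \eqref{c1} and \eqref{c2}. The two formulas also show that a morphism of opfibrations strictly preserves the chosen colimits if and only if it does so on each fibre. This proves the first equivalence.

Under it, $V_y$ becomes the composite
\[
[Fy,\AAA]\xrightarrow{\ \eta_y^*\ }[y,\AAA]\xrightarrow{\ U\ }\Cat/y,
\]
where $U$ is the Grothendieck construction. The $2$-functor $U$ is conservative and has the left adjoint $f\mapsto F(f\da-)$. A $U$-split pair is $G$-split on each fibre, so it has a pointwise coequalizer preserved by $G$. This coequalizer is preserved by $U$, because $[y,\Cat]\to\Cat/y$ is monadic. Hence $U$ is monadic.

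Since $\eta_y$ is fully faithful, left Kan extension is a fully faithful left adjoint $\Lambda_y$ of $\eta_y^*$. So $V_y$ and $U$ induce the same monad. This gives the second equivalence, and identifies $\Phi_y$ with $\eta_y^*$.

The object $(\Lambda_yM)(c)$ is the colimit of $M$ weighted by $T_\JJ y(\eta_y-,c)$. Hence $\Lambda_yM$ preserves $\JJ$-colimits. Conversely, let $W:Fy\to\AAA$ preserve $\JJ$-colimits. The objects at which the counit $\Lambda_y\eta_y^*W\to W$ is invertible include those of $y$ and are closed under $\JJ$-colimits, so the counit is invertible. Thus the essential image of $\Lambda_y$ consists of the functors that preserve $\JJ$-colimits.

This property is stable under composition with morphisms of $\AAA$. So $T_\JJ$ is Galois admissible, and every $W:a\to\AAA$ with this property is continuous. Conversely, if $W$ is continuous, then $W\varepsilon_a$ preserves $\JJ$-colimits. So does $W$, since $\varepsilon_a$ sends the colimit of $\eta_{Ga}D$ to the colimit of $D$.
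\end{proof}

\begin{rem}
If the empty category belongs to $\JJ$, then $G$ is not $2$-admissible in the sense of \cite{CLN}. Indeed, $2$-admissibility at $y=\emptyset$ would make $\AAA_\JJ//F\emptyset\to\Cat/\emptyset$ premonadic, and so all the objects of $\AAA_\JJ//F\emptyset$ would be isomorphic. But $F\emptyset$ is equivalent to the terminal category, whereas $F\emptyset\times F1$ is not. Thus $2$-admissibility is not necessary for the Galois theorem. We make no claim about its sufficiency.
\end{rem}

\subsection{A simple monad with no Galois theorem}
The down-set monad on the $2$-category of partially ordered sets is lax idempotent and simple \cite{CLF2}. Its algebras are the complete lattices, with the maps that preserve joins.

\begin{prop}
The down-set monad is not Galois admissible. Hence its coverings are not classified as in Theorem \ref{galois} iii) by any indexed $2$-category.
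\end{prop}
\begin{proof}
Suppose that it is Galois admissible. Each $L_yf$ is generated over $y$, being the image under $\Lambda_y$ of a free algebra. Let $u:2\to1$, where $2$ is the discrete set with two elements. Then $W=(Fu)^*L_1(\id_1)$ is generated over $2$. Consider the morphism
\[
L_2(\id_2)\to W,\qquad(S\subseteq S')\mapsto(Fu(S),S').
\]
It is invertible on the fibres over singletons, so $\Phi_2$ inverts it. As both objects are generated over $2$, it is invertible. However, the fibres over the top element of $F2$ have four and two elements.
\end{proof}

\subsection{Internal categories}
Let $\EE$ be a connected and locally connected Grothendieck topos, and let $\pi_0\dashv\Delta:\mathsf{Set}\to\EE$. Let $\BBB=\Cat(\EE)$. The fully faithful $2$-functor $\Delta:\Cat\to\BBB$ has the left adjoint $I=\tau_1\pi_0N$, where $N$ is the nerve and $\tau_1K$ is the category presented by a simplicial set $K$. For an internal category $y$, we regard a morphism $p:e\to y_0$ as a functor from the discrete category on $e$ to $y$.

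\begin{theo}[Coverings with cocomplete fibres]
The composite $\AAA_\JJ\to\Cat\to\Cat(\EE)$ is Galois admissible. Every epimorphism $p:e\to y_0$ is an effective lax descent morphism to $y$, and
\[
\Spl(p)\simeq[\,I(y|_e),\AAA_\JJ\,].
\]
\end{theo}
\begin{proof}
We check \eqref{star}. Put $K=\pi_0Ny$ and $C=\tau_1K$, and let $W\to C$ be an opfibration. Since $\pi_0$ commutes with pullback along constant maps,
\[
I(\nu_y^*\Delta W)\cong\tau_1(K\times_{NC}NW).
\]
For any simplicial set $K'$ over $NC$, there is a comparison $\tau_1(K'\times_{NC}NW)\to\tau_1K'\times_CW$. It is invertible when $K'$ is a simplex. Both sides preserve colimits in $K'$, because opfibrations are exponentiable in $\Cat$ \cite{Gir}. So it is always invertible, and $K'=K$ gives \eqref{star}. Galois admissibility follows from Proposition \ref{refl} and Theorem \ref{cocomp}.

By the Grothendieck construction, the opfibrations over $y$ are the category objects in the category of internal actions of $y$. The lax kernel $K(p)$ is $y|_e$, with each level regarded as a discrete category. By Proposition \ref{classical}, $\Act(K(p);\Op_\BBB)$ consists of the category objects in the internal actions of $y|_e$. Epimorphisms of $\EE$ are of effective descent, so \eqref{comp} is an equivalence by Lemma \ref{morita}.

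Finally, $\Gal(p)$ is obtained by applying the free $\JJ$-cocompletion to the sets $S_n=\pi_0N_n(y|_e)$. The continuous opfibrations over its $n$-th level form $[S_n,\AAA_\JJ]$. An action is therefore a functor from $\tau_1S_\bullet=I(y|_e)$ to $\AAA_\JJ$, and Theorem \ref{galois} applies.
\end{proof}

For instance, let $\EE$ be the topos of $\Gamma$-sets for a group $\Gamma$, with $y=1$ and $e=\Gamma$. The trivial coverings form $\AAA_\JJ$, while $\Spl(p)$ consists of its objects with a $\Gamma$-action. For $\EE=\mathsf{Set}$ and $e=y_0$, the category $I(y|_e)$ is $y$ itself. So non-trivial coverings occur for non-idempotent monads, and every small category occurs as a classifying category.

\subsection{Diagrams}
Let $X$ have pullbacks. A $2$-cell $(f,\gamma)\Rightarrow(f',\gamma')$ of $\Cat//X$ with codomain $(B,\beta)$ is a natural transformation $\theta:f\Rightarrow f'$ such that $\beta\theta\cdot\gamma=\gamma'$. The pullbacks of Section \ref{s5} are $2$-limits. The comma object of $(E,\alpha)\to(B,\beta)\leftarrow(C,\sigma)$ is the comma category of the underlying functors $f$ and $g$, with value $\alpha(e)\times_{\beta(gc)}\sigma(c)$ at an object $fe\to gc$.

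\begin{coro}
Let $I:X\to X'$ be a semi-left exact reflection. Composition with $I$ is a reflection $\Cat//X\to\Cat//X'$ that is admissible for opfibrations. For every $p$ satisfying the conditions of Theorem \ref{laxcomma}, we have
\[
\Spl(p)\simeq\Act(\Gal(p);\Op_{\Cat//X'}).
\]
\end{coro}
\begin{proof}
The unit is the identity on underlying categories, and pullbacks along it are computed pointwise in $X$. So \eqref{star} is the semi-left exactness of $I$, applied at each object. Now apply Theorem \ref{laxcomma}, Proposition \ref{classical} and Corollary \ref{idem}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGH} C.~Barwick, S.~Glasman and P.~Haine. Exodromy. arXiv:1807.03281.
\bibitem{BKP} R.~Blackwell, G.~M. Kelly and A.~J. Power. Two-dimensional monad theory. \emph{J. Pure Appl. Algebra}, 59:1--41, 1989.
\bibitem{BJ} F.~Borceux and G.~Janelidze. \emph{Galois theories}. Cambridge University Press, 2001.
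\bibitem{BP} M.~Bunge and R.~Par\'e. Stacks and equivalence of indexed categories. \emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 20:373--399, 1979.
\bibitem{CHK} C.~Cassidy, M.~H\'ebert and G.~M. Kelly. Reflective subcategories, localizations and factorization systems. \emph{J. Austral. Math. Soc. Ser. A}, 38:287--329, 1985.
\bibitem{CJ} M.~M. Clementino and G.~Janelidze. Effective descent morphisms of filtered preorders. \emph{Order}, 42:181--192, 2025.
\bibitem{CLF} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisation systems. \emph{Adv. Math.}, 302:458--528, 2016.
\bibitem{CLF2} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisations in ordered structures. \emph{Theory Appl. Categ.}, 35:1379--1423, 2020.
\bibitem{CLN} M.~M. Clementino and F.~Lucatelli Nunes. Lax comma $2$-categories and admissible $2$-functors. \emph{Theory Appl. Categ.}, 40:180--226, 2024.
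\bibitem{CLP} M.~M. Clementino, F.~Lucatelli Nunes and R.~Prezado. Lax comma categories: cartesian closedness, extensivity, topologicity, and descent. arXiv:2405.03773.
\bibitem{CP} M.~M. Clementino and R.~Prezado. Effective descent morphisms of ordered families. arXiv:2407.08573.
\bibitem{Dub} E.~Dubuc. \emph{Kan extensions in enriched category theory}. Lecture Notes in Math. 145, Springer, 1970.
\bibitem{Gir} J.~Giraud. M\'ethode de la descente. \emph{M\'em. Soc. Math. France}, 2, 1964.
\bibitem{Jan} G.~Janelidze. Pure Galois theory in categories. \emph{J. Algebra}, 132:270--286, 1990.
\bibitem{JSS} G.~Janelidze, D.~Schumacher and R.~Street. Galois theory in variable categories. \emph{Appl. Categ. Structures}, 1:103--110, 1993.
\bibitem{JST} G.~Janelidze, M.~Sobral and W.~Tholen. Beyond Barr exactness: effective descent morphisms. In \emph{Categorical foundations}, pages 359--405. Cambridge University Press, 2004.
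\bibitem{Kel} G.~M. Kelly. \emph{Basic concepts of enriched category theory}. Cambridge University Press, 1982.
\bibitem{KL} G.~M. Kelly and S.~Lack. On the monadicity of categories with chosen colimits. \emph{Theory Appl. Categ.}, 7:148--170, 2000.
\bibitem{Kock} A.~Kock. Monads for which structures are adjoint to units. \emph{J. Pure Appl. Algebra}, 104:41--59, 1995.
\bibitem{LeC} I.~Le Creurer. \emph{Descent of internal categories}. PhD thesis, Universit\'e catholique de Louvain, 1999.
\bibitem{LN} F.~Lucatelli Nunes. Pseudo-Kan extensions and descent theory. \emph{Theory Appl. Categ.}, 33:390--444, 2018.
\bibitem{LNP} F.~Lucatelli Nunes and R.~Prezado. Functors preserving effective descent morphisms. arXiv:2410.22876.
\bibitem{MV} I.~Moerdijk and J.~J.~C. Vermeulen. Proof of a conjecture of A.~Pitts. \emph{J. Pure Appl. Algebra}, 143:329--338, 1999.
\bibitem{Str} R.~Street. Fibrations and Yoneda's lemma in a $2$-category. In \emph{Category Seminar}, Lecture Notes in Math. 420, pages 104--133. Springer, 1974.
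\bibitem{Zaw} M.~Zawadowski. Descent and duality. \emph{Ann. Pure Appl. Logic}, 71:131--188, 1995.
\end{thebibliography}

\end{document}
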